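\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lmm}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Ib}{\overline{I}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title{Bound orbits and superradiance for rotating black holes of odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
We prove that a subextremal Myers--Perry or Myers--Perry--de Sitter black hole of any odd
dimension $D\geq5$, with arbitrary rotation parameters, has no bound geodesics other than
unstable ones of constant radius. We deduce that its trapped set is normally hyperbolic and
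contains no superradiant frequency. We then show that the mass, frequency and angular momentum
of a non-decaying separated Klein--Gordon mode are bounded by a constant depending only on the
black hole. In particular, heavy scalar fields are mode stable. In the asymptotically flat case
we also rule out stationary scalar clouds of every mass. The proofs rest on the sign of the
Schwarzian derivative of the Kerr--Schild potential with respect to $r^2$.
\end{abstract}

\section*{Introduction}

The Myers--Perry metrics \cite{mp} are the analogues of the Kerr metric in spacetime dimension
$D\geq5$. They depend on a mass and on $\lfloor (D-1)/2\rfloor$ rotation parameters, and were
extended to non-zero cosmological constant in \cite{glpp}. A basic question about them is whether
they admit \emph{bound orbits}, that is, geodesics oscillating between two radii outside the
horizon. The answer matters for wave equations too, because a wave held in a potential well can be
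amplified repeatedly by superradiance. On rotating Kerr black holes, this produces exponentially
growing Klein--Gordon modes with arbitrarily large mass and azimuthal number \cite{sr}.

Without rotation there are no bound orbits for $D\geq5$. With rotation, the asymptotically flat
five-dimensional case is understood. After the work of Frolov and Stojkovi\'c \cite{fs} and of
Diemer, Kunz, L\"ammerzahl and Reimers \cite{dklr}, Novo \cite{no} excluded bound timelike and null
orbits for all rotation parameters. The trapped null geodesics were studied in \cite{lmtt}, and
Peters \cite{pe} recently proved that they are normally hyperbolic in the full subextremal range.
In higher dimensions the results known to us concern special orbits or special parameters, such as
circular equatorial orbits with one non-zero rotation parameter \cite{cmbwz}. The non-rotating case
is not a reliable guide there: Igata \cite{ig} found stable bound orbits, even null ones, for $D=6$,
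and conjectured that they exist in higher even dimensions too.

Our first result settles the question in all odd dimensions: there are no bound orbits
(Theorem \ref{thm:orbits}). It leads to a description of the trapped set (Theorem \ref{thm:trapped})
parallel to the one known for Kerr and Kerr--de Sitter \cite{wz,dy,pv}. It also extends to these
black holes the principle of Dafermos, Rodnianski and Shlapentokh-Rothman \cite{drs} that
superradiant frequencies are not trapped.

We then turn to scalar fields. On the basis of special cases, massive fields on asymptotically flat
Myers--Perry black holes have been expected to have neither superradiant bound states nor stationary
clouds \cite{cy,bhr}. For mode stability in the five-dimensional de Sitter family, see \cite{gg}.
We prove that in every odd dimension the non-decaying modes lie in a bounded range of all the
parameters, including the mass of the field (Theorem \ref{thm:modes}), and that there are no clouds
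(Theorem \ref{thm:clouds}). By \cite{sr}, both statements are false for Kerr.

We do not prove mode stability in the bounded range left by Theorem \ref{thm:modes}. Also, by normal
hyperbolicity we mean hyperbolicity transverse to a smooth symplectic trapped set. We do not compare
the transverse expansion rate with the tangential ones.

\section{Myers--Perry metrics and their geodesics}\label{sec:metric}

Let $D=2n+1$ with $n\geq2$, and fix $M>0$, $\lambda\geq0$ and $a_1,\dots,a_n\in\R$. The cosmological
constant is a positive multiple of $\lambda$. We use the radial variable $x=r^2$, and write points of
$S=S^{2n-1}$ as $y=(\rho_1e^{i\phi_1},\dots,\rho_ne^{i\phi_n})$. Set
\begin{gather*}
\ell=1-\lambda x,\qquad \Xi_i=1+\lambda a_i^2,\qquad W=\sum_i\frac{\rho_i^2}{\Xi_i},\qquad
\Pi=\prod_i(x+a_i^2),\\
F=\Pi\sum_i\frac{\rho_i^2}{x+a_i^2},\qquad P=\ell\,\Pi-2Mx,\qquad \Phi=\frac{2M}{F}.
\end{gather*}
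On $Z=\R_t\times S$ consider the $1$-form $\kappa=W\,dt-\sum_i a_i\rho_i^2\,d\phi_i/\Xi_i$ and the metrics
$$
h_x=-\ell W\,dt^2+\sum_i\frac{x+a_i^2}{\Xi_i}(d\rho_i^2+\rho_i^2d\phi_i^2)
+\frac{\lambda}{\ell W}\Big(\sum_i\frac{x+a_i^2}{\Xi_i}\rho_i\,d\rho_i\Big)^2 .
$$
The Myers--Perry(--de Sitter) metric is
\begin{equation}\label{metric}
g=\frac{F}{4P}\,dx^2+\gamma_x,\qquad \gamma_x=h_x+\Phi\,\kappa^2 .
\end{equation}
This is the Boyer--Lindquist form in Section 3 of \cite{glpp}, with $t=\tau$ and
$\phi_i=\varphi_i-\lambda a_i\tau$.

\begin{dfn}
The black hole is \emph{subextremal} if $P$ is positive on an interval $I=(x_+,x_c)$ such that $x_+>0$
is a simple zero of $P$, and $x_c$ is a simple zero of $P$ when $\lambda>0$, while $x_c=\infty$ when
$\lambda=0$. Its \emph{exterior} is $I\times Z$.
\end{dfn}

We assume subextremality throughout. We regard $\Ib=[x_+,x_c]$ as a compact manifold with boundary, with
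coordinate $1/x$ at $\infty$ if $\lambda=0$. Its finite endpoints are the horizons. Since $\ell>0$ on $\Ib$,
the metrics $h_x$ are Lorentzian.

A covector on $Z$ will be written $p=-\omega\,dt+\eta$ with $\eta\in T^*S$, and $|\eta|$ is the norm for the
round metric. We put
$$
m_i=\eta(\partial_{\phi_i}),\qquad \Omega(x)=\ell\sum_i\frac{a_im_i}{x+a_i^2},\qquad w(x)=\omega-\Omega(x).
$$

\begin{lmm}\label{lem:basic}
\begin{enumerate}
\item For fixed $y$, $F$ is a monic polynomial in $x$ of degree $n-1$, with all its zeros in $(-\infty,0]$.
\item The tensor $b=\partial_xh_x$ does not depend on $x$. It is positive semi-definite, and positive definite on
$\ker\kappa$.
\item The form $\gamma_x$ is positive definite on $\ker\kappa$, and Lorentzian for $x\in I$. The form $\gamma_{x_+}$ is
positive semi-definite, and $\partial_x\gamma_x|_{x_+}$ is negative on its one-dimensional kernel.
\item For $x\in I$ we have
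\begin{equation}\label{G}
G(x,p):=\gamma_x^{-1}(p,p)=h_x^{-1}(p,p)-\frac{2M\Pi}{\ell FP}\,w^2 .
\end{equation}
If $p\neq0$ and $w(x)=0$ at a finite $x\in\Ib$, then $h_x^{-1}(p,p)>0$.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) The function $F/\Pi$ is non-real for non-real $x$, and positive for $x>0$.

(2) If $\lambda=0$, then $b$ is the round metric and $\kappa(\partial_t)=1$. If $\lambda>0$, the identity
$x+a_i^2=(\Xi_i-\ell)/\lambda$ turns the last term of $h_x$ into $(\ell/\lambda)(d\sqrt W)^2$. Put
$\hat y_i=y_i/\sqrt{\Xi_i}$, so that $|\hat y|^2=W$. Then
$$
b=\lambda W\,dt^2+|d\hat y|^2-(d|\hat y|)^2=\lambda W\,dt^2+W\,\big|d(\hat y/|\hat y|)\big|^2,
$$
which is positive definite.

(3) and (4) A direct computation gives
$$
h_x^{-1}(p,\kappa)=\frac w\ell,\qquad h_x^{-1}(\kappa,\kappa)=-\frac{xF}{\ell\,\Pi},\qquad
\frac{\det\gamma_x}{\det h_x}=1+\Phi\,h_x^{-1}(\kappa,\kappa)=\frac{P}{\ell\,\Pi}.
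$$
So $\kappa$ is timelike for $h_x$. This gives positivity on $\ker\kappa$ and the last assertion of (4). The smallest
eigenvalue of $\gamma_x$ is therefore negative on $I$ and vanishes simply at $x_+$, which gives the rest of (3).
Formula (\ref{G}) is the formula for the inverse of a rank one perturbation.
\end{proof}

\begin{dfn}
A covector $p\neq0$ is \emph{superradiant} if $w$ has a zero in $\Ib$.
\end{dfn}

For $\lambda=0$ this includes the usual range $\omega(\omega-\Omega(x_+))\leq0$.

\subsection{Separation of variables}

Fix $\varepsilon\in\R$. For $x\in I$ consider the function $K_x=F\cdot(G+\varepsilon)$ on $T^*Z$. The following lemma
expresses the separability found in \cite{pkvk,fkk}. We give a proof, in the coordinates of \cite{clp}, since we need
this precise form for all values of the parameters.

\begin{lmm}\label{lem:sep}
The functions $K_x$, $x\in I$, Poisson commute. The volume density of $g$ is $F\,dx\,dt\,dy$, where $dy$ is a smooth
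positive density on $S$, independent of $x$ and invariant under the $\partial_{\phi_i}$.
\end{lmm}

\begin{proof}
By continuity we may assume that the $a_i^2$ are distinct and that no $\rho_i$ vanishes. The zeros $z_1,\dots,z_{n-1}$ of
$F$ then interlace the $-a_i^2$, and together with $t$ and the $\phi_i$ they are coordinates on $Z$. We have
$\rho_i^2=F(-a_i^2)/\Pi'(-a_i^2)$, and $\lambda W=F(1/\lambda)/\Pi(1/\lambda)$ if $\lambda>0$. Hence the terms of $h_x$
containing the $d\rho_i$ add up to the sum of the residues of
$$
\frac{(x-z)F(z)}{4(1-\lambda z)\Pi(z)}\Big(\sum_j\frac{dz_j}{z_j-z}\Big)^2
$$
at the zeros of $(1-\lambda z)\Pi(z)$. By the residue theorem this sum is
$$
-\sum_j\frac{(x-z_j)F'(z_j)}{4(1-\lambda z_j)\Pi(z_j)}\,dz_j^2 .
$$
Up to factors independent of $x$, it follows that $\det h_x=\ell\,\Pi F$ and $\det g=F^2$. This proves the second claim.

Let $p_j$ be the momentum conjugate to $z_j$. Then
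\begin{align*}
K_x+\frac{2M\Pi w^2}{\ell P}={}&-\sum_j\frac{4(1-\lambda z_j)\Pi(z_j)\,F(x)}{(x-z_j)F'(z_j)}\,p_j^2\\
&+F(x)\Big(\varepsilon-\frac{\omega^2}{\ell W}+\sum_i\frac{\Xi_im_i^2}{\rho_i^2(x+a_i^2)}\Big).
\end{align*}
The right-hand side is a rational function of $x$ of growth $O(x^{n-1})$. Its polar parts and its coefficient of $x^{n-1}$
depend only on $\omega$ and the $m_i$, which commute with all the functions considered. After subtracting these terms we
are left with a polynomial $\sum_{k=0}^{n-2}L_kx^k$, whose value at $z_j$ depends only on $z_j,p_j,\omega$ and the $m_i$.
Thus $\sum_kz_j^k\,dL_k$ is a combination of $dz_j,dp_j,d\omega$ and the $dm_i$. This gives
$\sum_{k,l}z_i^kz_j^l\{L_k,L_l\}=0$ for $i\neq j$, and the same holds for $i=j$ by skew-symmetry. The Vandermonde matrix
being invertible, $\{L_k,L_l\}=0$.
\end{proof}

\subsection{Bound and trapped orbits}

Let $\xi$ be the momentum conjugate to $x$. Up to parametrization, the geodesics whose velocity has square $-\varepsilon$
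are the trajectories of $\Ham=4P\xi^2+K_x$ in $\{\Ham=0\}$. Denote the parameter of this flow by $\tau$. By
Lemma \ref{lem:sep}, the \emph{radial function}
$$
\Rad:I\to\R,\qquad \Rad(x)=-P(x)K_x
$$
is the same at all points of a trajectory. Hamilton's equations give
\begin{equation}\label{radial}
(dx/d\tau)^2=16\,\Rad(x),\qquad d^2x/d\tau^2=8\,\Rad'(x).
\end{equation}

\begin{thm}\label{thm:orbits}
The radial function of a non-constant geodesic of any causal type has at most two zeros in $I$, counted with multiplicity.
It is negative between two distinct zeros, and $\Rad''>0$ at a double zero. Consequently, if $x$ stays in a compact subset
of $I$ along a maximal geodesic, then $x$ is constant and the orbit is exponentially unstable.
\end{thm}

Take $\varepsilon=0$, and let the \emph{trapped set} $\Gamma$ consist of the non-zero null covectors of the exterior along
whose geodesics $x$ stays in a compact subset of $I$.

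\begin{thm}\label{thm:trapped}
\begin{enumerate}
\item The set $\Gamma$ is a smooth manifold, and $(t,\eta)$ maps its future-directed half diffeomorphically onto
$\R\times(T^*S\setminus0)$.
\item No point of $\Gamma$ is superradiant.
\item We have $\Gamma=\widetilde\Gamma\cap\{\Ham=0\}$, where $\widetilde\Gamma$ is a symplectic submanifold of codimension
two tangent to the flow. Along $\Gamma$, the symplectic orthogonal of $T\widetilde\Gamma$ is the sum of two smooth invariant
line bundles. In suitable frames the flow acts on them by $\exp(\pm\tau\sqrt{8\Rad''(x)})$.
\end{enumerate}
\end{thm}

\section{Scalar modes}\label{sec:modes}

Let $\mu\geq0$. As in the mode stability problem for Kerr \cite{wh}, we consider non-zero separated solutions
$$
\Psi=e^{-i\omega t}R(x)Y(y),\qquad \partial_{\phi_j}Y=im_jY,\qquad \im\omega\geq0
$$
of $\Box_g\Psi=\mu^2\Psi$, with $Y$ smooth on $S$. We normalize $\int|Y|^2dy=1$ and set $\Lambda=\int|dY|^2dy$, so that
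$m_j^2\leq\Lambda$. The function $\Omega$ is defined as before, using the integers $m_j$.

By Lemma \ref{lem:sep} and (\ref{G}), the equation is equivalent to $4\partial_x(P\partial_xR)+VR=0$ together with
\begin{equation}\label{angular}
\dv_{dy}(Fh_x^{-1}dY)+\Big(\frac{\omega^2F}{\ell W}-\mu^2F+\frac{2M\Pi}{\ell P}(\omega-\Omega)^2\Big)Y=V(x)\,Y
\end{equation}
for all $x\in I$, where
\begin{equation}\label{V}
V=\int F\Big(\Big(\frac{\omega^2}{\ell W}-\mu^2\Big)|Y|^2-h_x^{-1}(dY,d\bar Y)\Big)dy+\frac{2M\Pi}{\ell P}(\omega-\Omega)^2 .
\end{equation}
Indeed, pairing with $Y$ gives the equation for $R$. Then (\ref{angular}) follows away from the isolated zeros of $R$, and
everywhere by continuity.

Put $\theta=\Pi/(2\sqrt x)$, define a coordinate $s\in\R$ on $I$ by $ds=\theta\,dx/P$, and let $u=\sqrt\theta\,R$. In all
arguments about modes, a prime stands for $d/ds$. We obtain
\begin{equation}\label{ode}
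u''+qu=0,\qquad q=\frac{xP}{\Pi^2}\,V-\frac{(\sqrt\theta)''}{\sqrt\theta}.
\end{equation}
Both terms of $q$ are smooth on $\Ib$, and the second one vanishes at the endpoints. Hence $q(x_+)=k_-^2$ and
$q(x_c)=k_+^2$, where
$$
k_-=\omega-\Omega(x_+),\qquad
k_+=\begin{cases}\omega-\Omega(x_c)&\text{if }\lambda>0,\\ \sqrt{\omega^2-\mu^2}&\text{if }\lambda=0.\end{cases}
$$
The square root is the branch which is continuous for $\im\omega\geq0$ and asymptotic to $\omega$. We have
$\im k_\pm\geq\im\omega$. For the square root this follows from $2(\im k)^2=|k^2|-\re k^2$.

\begin{dfn}
We call $\Psi$ a \emph{non-decaying mode} if $u$ is bounded and $u'\mp ik_\pm u\to0$ as $s\to\pm\infty$. If moreover
$\lambda=0$ and $\omega$ is real with $|\omega|<\mu$, we call it a \emph{cloud}.
\end{dfn}

These are the usual outgoing conditions. The function $q-k_\pm^2$ is integrable near $s=\pm\infty$. So if $k_\pm\neq0$,
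then $u$ is asymptotic there, together with its derivative, to a non-zero multiple of $e^{ik_\pm|s|}$.

\begin{thm}\label{thm:modes}
There is a constant $C$, depending only on the black hole, such that every non-decaying mode satisfies
$$
\mu^2+|\omega|^2+\Lambda\leq C .
$$
In particular, only finitely many $(m_1,\dots,m_n)$ can occur, and for $\mu^2>C$ there are no non-decaying modes.
\end{thm}

\begin{thm}\label{thm:clouds}
Let $\lambda=0$. There are no clouds, and every mode with $\im\omega>0$ satisfies
$$
|\omega-\Omega(x_+)|^2+\mu^2<\Omega(x_+)^2 .
$$
\end{thm}

\section{Outline of the proofs}\label{sec:outline}

Instead of locating the zeros of $\Rad$ in terms of separation constants, we freeze a covector on $Z$ and follow its norm
along the family $\gamma_x$. This family is affine in $x$ up to the rank one term $\Phi\kappa^2$, which reduces the problem to
an inequality for the function $\Phi$. The outcome is the following.

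\begin{prp}\label{prop:1}
For every $p\neq0$, each critical point of $G(\cdot,p)$ in $I$ is a non-degenerate maximum. In particular there is at most one.
\end{prp}

We also need the behaviour of $G$ for superradiant covectors.

\begin{prp}\label{prop:2}
Let $p$ be superradiant. At every finite zero of $w$ in $\Ib$, the function $G(\cdot,p)$ has a finite positive limit. If
$\lambda=0$, then $G=-\omega^2+c(p)/x+O(x^{-2})$ as $x\to\infty$, with $c(p)>0$. In particular, $G(\cdot,p)$ is positive
somewhere in $I$.
\end{prp}

These two statements imply three of the theorems.

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
Take $p$ at any point of the geodesic, so that $\Rad=-PF(G+\varepsilon)$. If $p=0$, then $\varepsilon\neq0$ and $\Rad$ has no
zero. Otherwise the assertions on $\Rad$ follow from Proposition \ref{prop:1}. Suppose that $x$ is not constant and stays in a
compact subset of $I$. Then the momenta are bounded, so the trajectory is complete. By (\ref{radial}), the infimum and the
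supremum of $x$ are distinct zeros of $\Rad$, with $\Rad\geq0$ between them. This is impossible. Finally, a constant value of
$x$ is a double zero of $\Rad$, hence a hyperbolic equilibrium of (\ref{radial}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trapped}]
By Theorem \ref{thm:orbits}, $\Gamma$ is defined by $p\neq0$ and $\xi=G=\partial_xG=0$. At such a point $G(\cdot,p)\leq0$ on $I$
by Proposition \ref{prop:1}, so (2) follows from Proposition \ref{prop:2}.

Since $dt$ is timelike, $\eta\neq0$ on $\Gamma$. For fixed $\eta\neq0$, $G$ is a strictly concave quadratic polynomial in
$\omega$, positive at $\omega=\Omega(x)$. Its larger root $\omega_+(x)$ gives the future-directed null covector. The
future-directed points of $\Gamma$ over $\eta$ correspond to the critical points of $\omega_+$. At these,
$\partial_x^2\omega_+=-\partial_x^2G/\partial_\omega G<0$, so there is at most one. By (\ref{G}),
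$\omega_+=\Omega(x)+(c+o(1))\sqrt P$ near a horizon with $c>0$, and $\omega_+\sim|\eta|/\sqrt x$ near $\infty$. Thus near each
endpoint $\omega_+$ exceeds its limit there, and it has an interior maximum. This point depends smoothly on $\eta$ by the implicit
function theorem, which proves (1).

On $\Gamma$ we have $\partial_x^2K_x=F\,\partial_x^2G<0$. Near $\Gamma$, the equation $\partial_xK_x=0$ therefore defines a smooth
function $x=x_*(p)$, which is conserved by Lemma \ref{lem:sep}. The manifold $\widetilde\Gamma=\{\xi=0,\ x=x_*(p)\}$ is
symplectomorphic to an open subset of $T^*Z$. Modulo terms quadratic in $(x-x_*,\xi)$,
$$
\frac{d}{d\tau}(x-x_*)=8P\,\xi,\qquad \frac{d\xi}{d\tau}=-\partial_x^2K_x\cdot(x-x_*).
$$
The coefficients are constant along each trajectory in $\Gamma$, and their product is $8\Rad''$. The differentials of $x-x_*$ and
$\xi$ trivialize the symplectic orthogonal of $T\widetilde\Gamma$, so (3) follows.
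\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clouds}]
Let $p$ be a covector with $w(x_+)=0$. This means that $p$ annihilates
$T=\partial_t+\sum_ia_i(x_++a_i^2)^{-1}\partial_{\phi_i}$. If $p\neq0$, then $G(\cdot,p)$ is positive at $x_+$, tends to
$-p(\partial_t)^2$ at $\infty$, and has no local minimum. So $G(x,p)\geq-p(\partial_t)^2$ on $I$.

Given a mode, let $V_z$ be the expression (\ref{V}) with $\omega$ replaced by $z$ and $Y$ unchanged. Put $\omega_0=\Omega(x_+)$.
The real and imaginary parts of $d(e^{-i\omega_0t}Y)$ annihilate $T$, so
\begin{equation}\label{threshold}
V_{\omega_0}\leq(\omega_0^2-\mu^2)\int F|Y|^2dy .
\end{equation}

For a cloud, the constant $\im(\bar uu')$ vanishes because $u$ decays at $+\infty$. This forces $k_-=0$, that is $\omega=\omega_0$.
Then $V<0$ by (\ref{threshold}). On the other hand, integration by parts gives $\int V|R|^2dx=\int4P|\partial_xR|^2dx$, the boundary
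terms being zero by the outgoing conditions. This is a contradiction.

If $\im\omega>0$, then $u$ decays exponentially at both ends, and
$$
z\mapsto\int_I\big(V_z|R|^2-4P|\partial_xR|^2\big)dx
$$
is a real quadratic polynomial vanishing at $\omega$. Its leading coefficient exceeds $N=\iint F|R|^2|Y|^2dy\,dx$. Evaluating it at
$\omega_0$ and using (\ref{threshold}), we get $N|\omega-\omega_0|^2<N(\omega_0^2-\mu^2)$.
\end{proof}

We prove Theorem \ref{thm:modes} by contradiction, using semiclassical defect measures in the manner of \cite{bu}. The first step is a
bound on the growth rate.

\begin{prp}\label{prop:3}
There is a constant $C_0$, depending only on the black hole, such that $\im\omega\leq C_0$ for every non-decaying mode.
\end{prp}

By (\ref{V}) we have $\im q=2\beta\im\omega$, where
\begin{equation}\label{beta}
\beta=\re\omega\cdot\frac{xP}{\Pi^2}\int\frac{F|Y|^2}{\ell W}\,dy+\frac{2Mx}{\ell\,\Pi}(\re\omega-\Omega).
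\end{equation}
This function is smooth on $\Ib$ and equals $\re\omega-\Omega$ at both endpoints.

Suppose now that there is a sequence of non-decaying modes along which
$$
\hbar=(\mu^2+|\omega|^2+\Lambda)^{-1/2}\to0 .
$$
We omit the index of the sequence. Its potentials converge to the potential of a geodesic, which gives the following alternative.

\begin{prp}\label{prop:4}
Along a subsequence, $\hbar^2q$ and $\hbar\beta$ converge in $C^\infty(\Ib)$ to real functions $q_*$ and $\beta_*$, and one of the
following holds.
\begin{itemize}
\item[(A)] The function $\beta_*$ has no zero in $\Ib$.
\item[(B)] There is $x_1\in I$ with $q_*(x_1)<0$ such that $q_*$ has at most one zero, counted with multiplicity, in each of
$[x_+,x_1]$ and $[x_1,x_c]$.
\end{itemize}
\end{prp}

In case (B) there is a potential barrier at $x_1$, and an outgoing wave has to decay as it leaves the barrier. Put $s_1=s(x_1)$.

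\begin{prp}\label{prop:5}
In case (B) and for small $\hbar$, the outgoing condition at $+\infty$ implies $(|u|^2)'(s_1)<0$, and the outgoing condition at $-\infty$
implies $(|u|^2)'(s_1)>0$.
\end{prp}

\begin{proof}[Proof of Theorem \ref{thm:modes}]
Proposition \ref{prop:5} excludes case (B). In case (A), $\beta$ has a constant sign on $\Ib$ for small $\hbar$. Suppose that it is
positive, the other sign being symmetric. The flux $J=\im(\bar uu')$ satisfies $J'=-2\beta\im\omega\,|u|^2$. If $\im\omega>0$, then $J$
vanishes at both ends, which is impossible. If $\omega$ is real, then $J$ is constant, $k_->0$ and $\re k_+\geq0$. The condition at
$-\infty$ gives $J<0$, whereas the one at $+\infty$ gives $J\geq0$.
\end{proof}

\section{Proof of the propositions}

\subsection{Proposition \ref{prop:1}}

In this subsection the point of $Z$ is fixed, and a prime stands for $\partial_x$. Fix $x\in I$ and put
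$$
\delta=x-x_+,\qquad \Delta=\Phi(x_+)-\Phi(x)>0 .
$$
Functions written without an argument are evaluated at $x$. The next lemma is a form of the classical fact that a polynomial with
real critical points has non-positive Schwarzian derivative \cite{si}.

\begin{lmm}\label{lem:schwarz}
We have
\begin{equation}\label{schwarz}
-\frac{\Phi'}{\delta}-\frac{\Phi'^2}{\Delta}\leq\frac{\Phi''}{2},\qquad
\Delta^2\geq\delta^2\,\Phi'(x)\,\Phi'(x_+).
\end{equation}
\end{lmm}

\begin{proof}
By Lemma \ref{lem:basic} and Rolle's theorem, the zeros of $F'$ lie in $(-\infty,0]$. So $f_0=(F')^{-1/2}$ is log-convex on
$(0,\infty)$. The function $f=(-\Phi')^{-1/2}$ is a positive multiple of $Ff_0$, and $(Ff_0)''=Ff_0''$. Hence $f$ is convex.

We have $\Delta=\int_{x_+}^xf(z)^{-2}dz$. Bounding $f$ from above by its chord gives $\Delta\geq\delta/(f(x)f(x_+))$, which is the
second inequality. After division by $-\Phi'$, the first one reads
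$$
\frac1\delta-\frac1{f^2\Delta}\leq\frac{f'}{f}.
$$
This is clear if $f\leq\delta f'$. Otherwise the tangent of $f$ at $x$ is positive on $[x_+,x]$. Bounding $f$ from below by this tangent
gives $\Delta\leq\delta/(f(f-\delta f'))$, as required.
\end{proof}

Suppose that $x$ is a critical point of $G(\cdot,p)$. We regard bilinear forms as maps from vectors to covectors, and set
$$
v=\gamma_x^{-1}p,\qquad \alpha=\kappa(v),\qquad \zeta=\gamma_x'v=bv+\Phi'\alpha\,\kappa .
$$
Differentiating the inverse of $\gamma_x$, we find
$$
G'=-b(v,v)-\Phi'\alpha^2,\qquad G''=2\gamma_x^{-1}(\zeta,\zeta)-\Phi''\alpha^2 .
$$
Thus $b(v,v)=-\Phi'\alpha^2$. Since $v\neq0$ and $b$ is definite on $\ker\kappa$, we have $\alpha\neq0$.

The number $\gamma_x^{-1}(\zeta,\zeta)$ is the critical value of the function
$$
\mathcal Q(X)=2\zeta(X)-\gamma_x(X,X)
$$
of a tangent vector $X$. The tangent space is the $\gamma_x$-orthogonal sum of $\ker\kappa$, on which $\mathcal Q$ is strictly concave,
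and of a timelike line, on which it is convex. Therefore $\mathcal Q$ has a maximum on every level set of $\kappa$, and this maximum is at
least the critical value. Let $X$ be the maximum point on the level set
$$
\kappa(X)=-\Phi'\alpha/\Delta .
$$
By Lemma \ref{lem:basic}, $\gamma_x=\gamma_{x_+}+\delta b-\Delta\kappa^2$. Completing the square, we get
\begin{equation}\label{square}
\gamma_x^{-1}(\zeta,\zeta)\leq\mathcal Q(X)=\Big(-\frac{\Phi'}{\delta}-\frac{\Phi'^2}{\Delta}\Big)\alpha^2
-\gamma_{x_+}(X,X)-\delta\,b\Big(X-\frac v\delta,X-\frac v\delta\Big).
\end{equation}
Both $\gamma_{x_+}$ and $b$ are positive semi-definite, so the first inequality of (\ref{schwarz}) gives $G''\leq0$.

If $G''=0$, then the last two terms of (\ref{square}) vanish. So $X\neq0$ lies in the kernel of $\gamma_{x_+}$, and by the second
inequality of (\ref{schwarz})
$$
b(X,X)=\frac{b(v,v)}{\delta^2}=\frac{\Delta^2}{-\delta^2\Phi'}\,\kappa(X)^2\geq-\Phi'(x_+)\,\kappa(X)^2 .
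$$
This says that $\gamma'_{x_+}(X,X)\geq0$, contradicting Lemma \ref{lem:basic}(3). \qed

\begin{rem}
For $n\geq3$ the function $f$ is strictly convex, so the first inequality of (\ref{schwarz}) is strict and the last paragraph is not
needed. Hence for $D\geq7$, Proposition \ref{prop:1} and Theorem \ref{thm:orbits} also hold when a horizon is degenerate. This fails for
$D=5$. Take $\lambda=0$, $a_1,a_2>0$ and $2M=(a_1+a_2)^2$. For $\eta=\sum\rho_i^2d\phi_i$ and $\omega=1/(a_1+a_2)$, formula (\ref{G})
gives $G\equiv-\omega^2$.
\end{rem}

\begin{rem}
The parity of the dimension enters through Lemma \ref{lem:schwarz}. In even dimensions $1/\Phi$ is a polynomial in $x$ divided by
$\sqrt x$. For the four-dimensional Schwarzschild metric, for instance, $f$ is a multiple of the concave function $x^{3/4}$.
\end{rem}

\subsection{Proposition \ref{prop:2}}

At a finite zero of $w$ we have $w^2/P\to0$, because $P$ vanishes at most simply. The first claim follows from Lemma \ref{lem:basic}(4).

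Let $\lambda=0$. Formula (\ref{G}) gives the stated expansion, with $c(p)=|\eta|^2$ for $n\geq3$ and $c(p)=|\eta|^2-2M\omega^2$ for $n=2$.
Since $p\neq0$ and $\omega=\Omega(x_0)$ for some $x_0\in\Ib$, we have $\eta\neq0$. This settles the case $n\geq3$.

For $n=2$, $x_+$ is the larger of two distinct zeros of $P$ with product $a_1^2a_2^2$, so $x_+^2>a_1^2a_2^2$. Hence
$$
\frac{2Ma_1^2}{(x_++a_1^2)^2}=\frac{a_1^2(x_++a_2^2)}{x_+(x_++a_1^2)}<1,
$$
and likewise for $a_2$. If $\omega\neq0$, it follows that
$$
\sqrt{2M}\,|\omega|\leq\sqrt{2M}\sum_i\frac{|a_im_i|}{x_++a_i^2}<|m_1|+|m_2|\leq|\eta| .
$$
The last inequality holds because $\partial_{\phi_1}\pm\partial_{\phi_2}$ are unit vector fields. So $c(p)>0$.

Finally, if $w$ has no finite zero, then $\lambda=0$ and $\omega=0$, and $G>0$ for large $x$. \qed

\subsection{Proposition \ref{prop:3}}

Fix a smooth function $\vartheta$ on $\Ib$ which is positive on $I$ and vanishes simply at both endpoints. Then $\int\vartheta\,ds<\infty$.
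For functions in a bounded subset of $C^\infty(\Ib)$, the first and second $s$-derivatives are $O(\vartheta)$. From now on, $c$ and $C$ denote
positive constants independent of the mode and of $\mu$.

Let $q_z$ be obtained from $q$ by replacing $V$ with $V_z$. It is a real quadratic polynomial in $z$, say
$$
q_z=A(z-B)^2-\mathcal U,\qquad
A=\frac{xP}{\Pi^2}\int\frac{F|Y|^2}{\ell W}\,dy+\frac{2Mx}{\ell\,\Pi},\qquad B=\frac{2Mx\,\Omega}{\ell\,\Pi A}.
$$
We have $A\geq c$ and $|B'|\leq C\vartheta\sqrt\Lambda$.

On covectors with $w(x)=0$ we have $h_x^{-1}(p,p)\geq c|\eta|^2/x$. For bounded $x$ this follows from Lemma \ref{lem:basic}(4) and
compactness, and for large $x$ from $\Omega(x)=O(|\eta|/x)$. Fix $x$, put $z=\Omega(x)$, and apply this inequality to the real and imaginary
parts of $d(e^{-izt}Y)$. Since $PF/\Pi^2\geq c\vartheta$, we obtain
$$
\mathcal U(x)\geq-q_{\Omega(x)}(x)\geq c\,\vartheta\Lambda-C .
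$$

Let $\im\omega>0$. Multiply (\ref{ode}) by $(\bar\omega-B)\bar u$, integrate over $\R$ and take imaginary parts:
$$
\im\omega\int\Big(|u'|^2+\big(A|\omega-B|^2+\mathcal U\big)|u|^2\Big)ds=-\int B'\,\im(\bar uu')\,ds .
$$
The right-hand side is at most $C\int(|u'|^2+\vartheta\Lambda|u|^2)ds$. Since $|\omega-B|\geq\im\omega$, the left-hand side is at least
$c\im\omega$ times the same integral as soon as $\im\omega$ exceeds a fixed constant. This bounds $\im\omega$. \qed

\subsection{Proposition \ref{prop:4}}

By (\ref{V}) and (\ref{beta}), the sequences $\hbar^2q$ and $\hbar\beta$ are bounded in $C^\infty(\Ib)$. Pass to a subsequence along which
they converge, and along which $\hbar(\omega,\mu,m_i)$ converges to some $(\omega_*,\mu_*,m_{i*})$. By Proposition \ref{prop:3},
$\omega_*$ and $q_*$ are real. Let $w_*$ be the function $w$ formed with $\omega_*$ and the $m_{i*}$.

We use the following standard facts (\cite{zw}, Chapter 5). A normalized sequence in $L^2(S)$ has, along a subsequence, a semiclassical defect
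measure $\nu$ on $T^*S$. If a semiclassical differential operator maps the sequence to one tending to $0$ in $L^2$, then its principal symbol
vanishes on the support of $\nu$. If $\hbar\,dY$ is bounded in $L^2$, as it is here, then $\nu$ is a probability measure whose projection to $S$
is the weak limit of $|Y|^2dy$.

Apply this to (\ref{angular}) multiplied by $\hbar^2$, and to $\partial_{\phi_j}Y=im_jY$. For every $\eta$ in the support of $\nu$, the
covector $p=-\omega_*dt+\eta$ then satisfies $w=w_*$ and
\begin{equation}\label{limit}
q_*(x)=-\frac{xPF}{\Pi^2}\big(G(x,p)+\mu_*^2\big)\qquad\text{for all }x\in I .
\end{equation}
Moreover, (\ref{beta}) gives
\begin{equation}\label{betalimit}
\beta_*(x)=-\frac{xP}{2\Pi^2}\int F\,\partial_\omega G(x,p)\,d\nu .
\end{equation}
We can choose $\eta$ so that $(p,\mu_*)\neq(0,0)$. Otherwise $\omega_*$, $\mu_*$, the $m_{i*}$ and $q_*$ would all vanish. Then (\ref{V})
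would give $\hbar^2\Lambda\to0$, contrary to the definition of $\hbar$.

Suppose first that $w_*$ has no zero in $\Ib$, and that either $\lambda=0$ or $q_*\geq0$. We claim that (A) holds. At the endpoints,
$\beta_*=w_*$. If $\lambda=0$, then $\omega_*=w_*(\infty)$, so the limits of both terms of (\ref{beta}) have the sign of $w_*$ on $I$. If
$q_*\geq0$, then $G(x,p)\leq0$ on the support of $\nu$. But $G$ is strictly concave in $\omega$ and non-negative at $\omega=\Omega(x)$. So
$-\partial_\omega G$ has the sign of $w_*$, and the claim follows from (\ref{betalimit}).

In the remaining cases, either $w_*$ has a zero in $\Ib$, or $\lambda>0$ and $q_*$ is negative somewhere. We claim that (B) holds. If $p=0$,
then $q_*=-\mu_*^2xPF/\Pi^2$ with $\mu_*\neq0$, and this is clear. Let $p\neq0$. By Proposition \ref{prop:2} or by assumption, $G+\mu_*^2$ is
positive at some $x_1\in I$. By Proposition \ref{prop:1}, it has at most one zero in $I$ on each side of $x_1$. Such a zero is simple, and
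there is none if $G+\mu_*^2$ is positive near the corresponding endpoint.

It remains to consider an endpoint at which $q_*$ vanishes. If it is a horizon, then $w_*=0$ there, so $G+\mu_*^2$ has a finite positive limit.
If it is $\infty$, then $p$ is superradiant and $\omega_*^2=\mu_*^2$, so $G+\mu_*^2\sim c(p)/x$ with $c(p)>0$. In both cases (\ref{limit}) shows
that $q_*$ vanishes simply at the endpoint, and has no other zero on that side of $x_1$. \qed

\subsection{Proposition \ref{prop:5}}

We prove the first statement, writing $k=k_+$. The second one follows by the same argument after replacing $s$ with $-s$.

Suppose that $(|u|^2)'(s_1)\geq0$ along a subsequence. We have
$$
(|u|^2)''=2|u'|^2-2\re q\,|u|^2 .
$$
Hence, on any fixed compact interval starting at $s_1$ on which $q_*<0$, the function $|u|$ is non-decreasing for small $\hbar$, and
\begin{equation}\label{growth}
|u(\tilde s)|^2\geq\cosh\big(c(\tilde s-s)/\hbar\big)\,|u(s)|^2\qquad\text{for }\tilde s\geq s,
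\end{equation}
with $c$ depending on the interval. We distinguish three cases.

\paragraph{No zero in $[x_1,x_c]$.}
Then (\ref{growth}) holds on all of $[s_1,\infty)$, which contradicts the boundedness of $u$.

\paragraph{A simple zero at $x_c$.}
Write $k^2-q=U+iU_1$ with $U,U_1$ real. Both functions vanish at $x_c$. Moreover $\hbar^2U\to-q_*$ in $C^\infty(\Ib)$, and
$|U_1|\leq C\hbar^{-1}\vartheta\im\omega$. Recall that $\im\omega\leq\im k$. We can therefore fix $s_2>s_1$ so large that, on $[s_2,\infty)$
and for small $\hbar$,
$$
U\geq c\hbar^{-2}\vartheta,\qquad U'<0,\qquad |U_1|\leq2\sqrt U\,\im k,
$$
and also $-U'\geq c\hbar^{-2}$ on $[s_2,s_2+1]$.

Put $\psi=u'-iku$, so that $\psi'=-ik\psi+(U+iU_1)u$. On $[s_2,\infty)$ we get
\begin{align*}
\big(|\psi|^2-U|u|^2\big)'&=2\im k\,\big(|\psi|^2+U|u|^2\big)-2U_1\im(u\bar\psi)-U'|u|^2\\
&\geq-U'|u|^2 .
\end{align*}
By the outgoing condition, $|\psi|^2-U|u|^2$ tends to $0$ at $+\infty$. Integration gives
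$$
\int_{s_2}^\infty(-U')|u|^2ds\leq U(s_2)\,|u(s_2)|^2 .
$$
Thus $\int_{s_2}^{s_2+1}|u|^2ds\leq C|u(s_2)|^2$. Since $q_*<0$ on $[s_1,s_2+1]$, this contradicts (\ref{growth}).

\paragraph{A simple zero at an interior point $s_0>s_1$.}
Now $q_*>0$ beyond $s_0$, including at $x_c$. Fix a small $\delta>0$, and put $s_2=s_0-\delta$ and $s_3=s_0+\delta$.

We first show that no reflected wave is present at $s_3$. In this step the constants may depend on $\delta$. On $[s_3,\infty)$, let
$\chi=\sqrt q$ be the branch tending to $k$. Then $\hbar\chi$ is bounded in $C^\infty$ up to $x_c$, and $\hbar|\re\chi|\geq c$. By
Proposition \ref{prop:3}, $\im\chi=\beta\im\omega/\re\chi$ is bounded in $C^\infty$ too. Since $\im k\geq0$, it follows that
$\im\chi\geq-C\vartheta$. The function
$$
\sigma=\frac{u'-i\chi u}{u'+i\chi u}
$$
tends to $0$ at $+\infty$ and satisfies $\sigma'=-2i\chi\sigma+(\sigma^2-1)\chi'/(2\chi)$. Put $\sigma_0=i\chi'/(4\chi^2)$. Then $\sigma_0$
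and $\sigma_0'$ are $O(\hbar\vartheta)$, and
$$
(\sigma-\sigma_0)'=-2i\chi(\sigma-\sigma_0)+\frac{\chi'}{2\chi}\,\sigma^2-\sigma_0' .
$$
As long as $|\sigma|\leq1$ on $[s,\infty)$, this implies
$$
|\sigma-\sigma_0|(s)\leq C\int_s^\infty\vartheta\,\big(|\sigma-\sigma_0|+\hbar\big).
$$
Gronwall's inequality and continuity give $\sigma=O(\hbar)$ on $[s_3,\infty)$.

Set $E=|u'|^2+\re q\,|u|^2$ and $J=\im(\bar uu')$. We have shown that $u'=(1+o(1))i\chi u$ at $s_3$, where
$\hbar^2\chi^2\to q_*(s_3)=O(\delta)$. Hence for small $\hbar$
\begin{equation}\label{outgoing}
E(s_3)\leq3|\chi(s_3)|\,|J(s_3)|\leq C\sqrt\delta\,\hbar^{-1}|J(s_3)| .
\end{equation}
Here and below, $c$ and $C$ are independent of $\delta$.

Let $N=\int_{s_2}^{s_3}|u|^2ds$. By (\ref{growth}) on $[s_1,s_0-\delta/2]$, the quotient $|u(s_2)|^2/N$ is exponentially small in $1/\hbar$.
The same holds for $|u'(s_2)|^2/N$, because $|u|\leq|u(s_2)|$ and $|u''|\leq C\hbar^{-2}|u(s_2)|$ on $[s_1,s_2]$. Now
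$$
J'=-\im q\,|u|^2,\qquad E'=\re q'\,|u|^2-2\im q\;J .
$$
On $[s_2,s_3]$ we have $|\im q|\leq C\hbar^{-1}$ and $\re q'\geq c\hbar^{-2}$. The first equation gives $|J|\leq C\hbar^{-1}N$ on this interval.
The second one then gives
$$
E(s_3)\geq\big(c-C\delta-o(1)\big)\hbar^{-2}N,
$$
whereas (\ref{outgoing}) gives $E(s_3)\leq C\sqrt\delta\,\hbar^{-2}N$. For $\delta$ small enough these two bounds are incompatible. \qed

\end{document}
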